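\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The hyperbolic sine-Gordon model for $\beta^2<4\pi$]{Uniqueness in Law and Exponential Relaxation for the Hyperbolic Sine-Gordon Model with $\beta^2<4\pi$}
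\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped sine-Gordon wave equation with space-time white noise on a closed surface through its Fokker-Planck operator. For every $\beta^2<4\pi$ and every coupling constant, we prove that this operator is essentially m-dissipative on cylinder functions and that its semigroup relaxes exponentially (see Theorem \ref{main}). It follows that the equation has global solutions, unique in law in a natural class, which are the limits of the usual truncations and approach the Gibbs measure exponentially fast. The dynamics had been constructed by pathwise methods for $\beta^2<2\pi$ by Oh-Robert-Sosoe-Wang \cite{ORSW}, and slightly beyond $2\pi$ by Zine \cite{Zine}. Its exponential relaxation was known for $\beta^2<2\pi$ \cite{BDL}.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a closed Riemannian surface, for instance the torus $\mathbb T^2$, and put $A=1-\Delta$. This paper concerns the hyperbolic sine-Gordon model
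\begin{equation}\label{SG}
\partial_t^2u+\gamma\,\partial_tu+Au+z\,\wick{\sin(\beta u)}=\sqrt{2\gamma}\,\xi ,
\end{equation}
where $\xi$ is a space-time white noise on $\R_+\times M$, $\beta,\gamma>0$ and $z\in\R$. With position $q=u$ and velocity $p=\partial_tu$, this is a Langevin equation in infinite dimension. Its Fokker-Planck operator is
\begin{equation}\label{FP}
\cL=(p,\nabla_q)-(Aq+F(q),\nabla_p)+\gamma\big(\Delta_p-(p,\nabla_p)\big),\qquad F(q)=z\,\wick{\sin(\beta q)},
\end{equation}
where $(\cdot,\cdot)$ and $|\cdot|$ denote the inner product and the norm of $L^2(M)$. The Gibbs measure of \eqref{SG} has a density with respect to the free field for all $\beta^2<4\pi$, but the dynamics has so far been constructed in little more than half of this range. We treat the whole range.

Let $(e_k)$ be a real orthonormal basis with $-\Delta e_k=\lambda_k^2e_k$, $\lambda_k\ge0$. We call $q_k=(q,e_k)$ and $p_k=(p,e_k)$ the modes of frequency $\lambda_k$. Fix $s>0$ and set $\cX=H^{-s}(M)\times H^{-1-s}(M)$. Under the free field $\mu_0$ the $q_k$ are independent centered Gaussian variables of variance $(1+\lambda_k^2)^{-1}$, and under the white noise $\kappa$ the $p_k$ are independent standard Gaussian variables. For $N\ge2$, a \emph{cutoff} is an operator $\Pi_Ne_k=\chi_{N,k}e_k$ such that $0\le\chi_{N,k}\le1$, with $\chi_{N,k}=1$ for $\lambda_k\le N/2$ and $\chi_{N,k}=0$ for $\lambda_k>N$. Define
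\[
a_N(x)=\exp\Big(\frac{\beta^2}{2}\int(\Pi_Nq)(x)^2\,d\mu_0\Big),\qquad
V_N(q)=-\frac z\beta\int_Ma_N\cos(\beta\Pi_Nq)\,dx,
\]
\[
F_N=\nabla V_N=z\,\Pi_N\big(a_N\sin(\beta\Pi_Nq)\big),\qquad
\mu_N=Z_N^{-1}e^{-V_N}\mu_0,\qquad \rho_N=\mu_N\otimes\kappa,
\]
with $Z_N$ the normalizing constant. The \emph{truncated equation} is \eqref{SG} with the force $F_N$ in place of $F$. We write $\cL_N$ for its Fokker-Planck operator and $P^N_t$ for its Markov semigroup.

For $\beta^2<4\pi$, the variables $V_N$ and $(F_N,e_k)$ converge in every $L^r(\mu_0)$, $r<\infty$, to limits $V$ and $(F,e_k)$ that do not depend on the cutoffs. This is well known and is proved again in Section \ref{sec2}. The Gibbs measure is $\rho=\mu\otimes\kappa$, where $\mu=Z^{-1}e^{-V}\mu_0$. The operator \eqref{FP} then maps $\cC$ into $L^2(\rho)$, where $\cC$ is the space of smooth functions of finitely many modes that are bounded with all their derivatives. We prove the following.

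\begin{theorem}\label{main}
Suppose that $b=\beta^2/4\pi$ satisfies $0<b<1$. There are constants $C,c>0$, depending only on $M$, $\beta$ and $z$, such that the following holds for every $\gamma>0$.

\emph{(i)} The closure of $(\cL,\cC)$ generates a contraction semigroup $P_t$ on $L^2(\rho)$. If $N\ge4$ and $g\in\cC$ depends only on the modes of frequency at most $N/4$, then
\begin{equation}\label{rate}
\norm{P^N_tg-P_tg}_{L^1(\rho)}\le C\sqrt{t/\gamma}\;N^{b-1}\norm{g}_{L^2(\rho)} .
\end{equation}

\emph{(ii)} With $\nu=c\gamma/(1+\gamma)^2$, every $g\in L^2(\rho)$ satisfies
\begin{equation}\label{gap}
\norm{P_tg-\rho(g)}_{L^2(\rho)}\le2e^{-\nu t}\norm{g-\rho(g)}_{L^2(\rho)},\qquad t\ge0 .
\end{equation}
The same estimate holds for $P_t^N$ in $L^2(\rho_N)$, for every $N$.
\end{theorem}

\begin{remark}
The order $\min(\gamma,\gamma^{-1})$ of the rate $\nu$ is already attained by the constant mode when $z=0$. The value $4\pi$ is the natural limit of this formulation. Indeed, the covariance of $\wick{e^{i\beta q}}$ behaves like $d(x,y)^{-2b}$, so for $b\ge1$ the coefficients of \eqref{FP} cease to belong to $L^2(\mu_0)$.
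\end{remark}

A \emph{solution} of \eqref{SG} is a continuous $\cX$-valued process $X=(u,v)$ with the following properties. It is adapted to a filtration $(\mathcal G_t)$, the law of each $X_t$ has a density $h_t$ with respect to $\rho$, and there are independent $(\mathcal G_t)$-Brownian motions $W_k$ such that, for all $k$,
\begin{equation}\label{modes}
du_k=v_k\,dt,\qquad
dv_k=-\big((1+\lambda_k^2)u_k+\gamma v_k+(F(u),e_k)\big)dt+\sqrt{2\gamma}\,dW_k .
\end{equation}
We call the solution \emph{admissible} if $\norm{h_t}_{L^2(\rho)}$ is locally bounded in $t$.

\begin{corollary}\label{cor1}
Let $0<\beta^2<4\pi$, and let $h$ be a probability density with respect to $\rho$.

\emph{(a)} If $h\in L^2(\rho)$, then \eqref{SG} has an admissible solution with initial law $h\rho$, and its law is unique. It is a Markov process with semigroup $P_t$, the measure $\rho$ is invariant, and
\[
\norm{h_t-1}_{L^2(\rho)}\le2e^{-\nu t}\norm{h-1}_{L^2(\rho)} .
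\]

\emph{(b)} For every $h$, the solutions of the truncated equations with initial law $h\rho$ converge in law in $C(\R_+;\cX)$, as $N\to\infty$, to a solution of \eqref{SG}. The limit does not depend on the cutoffs, and for $h\in L^2(\rho)$ it is the solution in \emph{(a)}.
\end{corollary}

Both parts apply to Gibbs initial data and to the Gaussian initial data $\mu_0\otimes\kappa$.

Equation \eqref{SG} is the canonical stochastic quantization of the sine-Gordon field. Its parabolic counterpart is locally well posed for all $\beta^2<8\pi$, by Hairer-Shen \cite{HS} and Chandra-Hairer-Shen \cite{CHS}. Much less is known for the wave equation, whose propagator gains only one derivative. On $\mathbb T^2$, Oh-Robert-Sosoe-Wang \cite{ORSW} constructed the invariant Gibbs dynamics for $\beta^2<2\pi$. By proving dispersive smoothing for the imaginary chaos, Zine \cite{Zine} reached a short interval above $2\pi$, and he identified $6\pi$ as the expected critical value. Both works give pathwise solutions as limits of truncations, so by Corollary \ref{cor1}(b) those solutions have the law constructed here.

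Concerning long times, Tolomeo \cite{Tol} proved ergodicity of the hyperbolic $P(\Phi)_2$ model, and Seong \cite{Seong} obtained exponential ergodicity for sine-Gordon on the circle. The closest work is that of Barashkov-Di Ges\`u-Laarne \cite{BDL}. They prove hypocoercivity of the lattice sine-Gordon dynamics, uniformly in the spacing, for $\beta^2<4\pi$, and they pass to the continuum for $\beta^2<2\pi$. See also Li-Lu \cite{LiLu} for entropic estimates on the lattice. The assertion about $P^N_t$ in Theorem \ref{main}(ii) is thus the spectral counterpart of an estimate of \cite{BDL}, with a different proof. What is new, to our knowledge, is the existence, the uniqueness and the relaxation of the continuum dynamics for all $\beta^2<4\pi$.

Our result has two limitations. The solutions are unique in law, and we do not prove pathwise uniqueness. We also leave the range $4\pi\le\beta^2<6\pi$ open.

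The proof uses two devices that have analogues in the paper of W.-X. Li \cite{Li} on the finite-dimensional Fokker-Planck operator. The first is to freeze the force on each piece of a partition and to control the remainder $(\partial_xV(x)-\partial_xV(x_\mu))\cdot\partial_y$ by the dissipation in the velocity variable $y$. Our pieces are the sets on which the low modes are constant, and our frozen force is the Gaussian mean of $F$ over the high modes. The remainder is not small in $L^2(M)$, and in fact $F$ does not take values in $L^2(M)$ at all. However, the remainder only acts on gradients that are constant on each piece. It is therefore measured by the \emph{operator norm} of its conditional covariance, which is $O(N^{2b-2})$ at frequency $N$, and not by the trace, which is infinite. The second device is a multiplier, linear in the velocity, whose commutator with the Hamiltonian field is positive up to a term that contains the Hessian of the potential. The pointwise Hessian bound of \cite{Li} is replaced here by a bound in the sense of forms (Lemma \ref{hess}). No dispersive estimate is used.

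Several other ingredients are known. Approximating a singular drift by its conditional expectations is a classical route to uniqueness for Dirichlet operators \cite{RZ,Eb}, and Gubinelli-Perkowski \cite{GP} used the generator to prove uniqueness in law for the stochastic Burgers equation. The operator form of our multiplier is due to H\'erau \cite{Her} and Dolbeault-Mouhot-Schmeiser \cite{DMS}. Martingale constructions of the sine-Gordon measure appear in \cite{LRV}. Lemma \ref{poin} follows the martingale method of Lu-Yau \cite{LY}, and a stronger lattice inequality is proved in \cite{BB}.

The error in \eqref{rate} is uniform in $\gamma$ on the time scale $\gamma t$, so the method also gives the overdamped limit. Let $\mathcal K=\Delta_q-(Aq+F(q),\nabla_q)$ be the generator of the parabolic model, defined on the functions in $\cC$ that do not depend on $p$.

\begin{corollary}\label{cor2}
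Let $0<\beta^2<4\pi$. Then $\mathcal K$ is essentially self-adjoint in $L^2(\mu)$. If $Q_t$ denotes its semigroup, then $P_{\gamma t}g\to Q_tg$ in $L^2(\rho)$ as $\gamma\to\infty$, for every $t\ge0$ and $g\in L^2(\mu)$.
\end{corollary}

Section \ref{sec2} fixes the notation and estimates the fluctuation of the force. The two parts of Theorem \ref{main} are proved in Sections \ref{sec3} and \ref{sec4}, and the corollaries in Section \ref{sec5}. The Appendix collects the finite-dimensional facts that we use.

\section{Notation and fluctuation of the force}\label{sec2}

\subsection{Notation}
From now on $0<b<1$. The letter $C$ denotes constants that depend only on $M$, $\beta$ and $z$. We allow $N=\infty$, with $\Pi_\infty=I$, $V_\infty=V$, $F_\infty=F$, $\mu_\infty=\mu$, $\rho_\infty=\rho$, $\cL_\infty=\cL$ and $P^\infty_t=P_t$.

For an integer $l\ge0$, let $S_l$ be the orthogonal projection onto $E_l=\operatorname{span}\{e_k:\lambda_k\le2^l\}$. Let $\cC_l$ be the set of functions in $\cC$ that depend only on $(S_lq,S_lp)$, and put
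\[
\eps_l=2^{-(1-b)l}.
\]
We write $\E$ for the expectation under $\mu_0$. We write $\E_l$ for the conditional expectation under $\mu_0$ given $S_lq$, that is, for the integration in the modes $q_k$ with $\lambda_k>2^l$. Set
\[
\Theta_{N,l}(x)=\exp\Big(i\beta\,(S_l\Pi_Nq)(x)+\frac{\beta^2}{2}\,\E\big[(S_l\Pi_Nq)(x)^2\big]\Big).
\]
This is a martingale in $l$ under $\mu_0$. It equals $\Theta_{\infty,l}$ if $2^l\le N/2$, and it equals $a_Ne^{i\beta\Pi_Nq}$ if $2^l\ge N$.

The local Weyl law \cite{Hor} states that $\sum_{\lambda_k\le R}e_k(x)^2=R^2/4\pi+O(R)$, uniformly in $x\in M$. Summing by parts, we get $\E[(S_l\Pi_Nq)(x)^2]\le\frac1{2\pi}\log2^l+C$. Hence
\begin{equation}\label{sup}
|\Theta_{N,l}(x)|\le C\,2^{bl}.
\end{equation}
Finally we put
\[
V_{N,l}=-\frac z\beta\re\int_M\Theta_{N,l}\,dx,\qquad F_{N,l}=z\,\Pi_N\im\Theta_{N,l},
\]
so that the derivative of $V_{N,l}$ in a direction $w\in E_l$ is $(F_{N,l},w)$.

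\subsection{Fluctuation of the force}

\begin{lemma}\label{subg}
Let $2\le N\le\infty$, $f\in L^2(M;\mathbb C)$ and $Y_m=\re\int_M\Theta_{N,m}f\,dx$. Then $Y_m$ converges, almost surely and in every $L^r(\mu_0)$ with $r<\infty$, to a limit $Y_\infty$. For $0\le l\le m\le\infty$ with $l$ finite, and for $t\in\R$,
\begin{equation}\label{expmom}
\E_l\,e^{t(Y_m-Y_l)}\le e^{Ct^2\eps_l^2|f|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le m<\infty$. Fix $S_{m-1}q$ and regard $Y_m$ as a function of the standard Gaussian variables $\zeta_k=(1+\lambda_k^2)^{1/2}q_k$ with $2^{m-1}<\lambda_k\le2^m$. We have
\[
\frac{\partial Y_m}{\partial\zeta_k}=(1+\lambda_k^2)^{-1/2}\chi_{N,k}\,\big(\re(i\beta\Theta_{N,m}f),e_k\big).
\]
By Bessel's inequality and \eqref{sup}, this gradient has norm at most $C2^{-m}2^{bm}|f|=C\eps_m|f|$. An $L$-Lipschitz function $Y$ of a standard Gaussian vector satisfies $\E e^{t(Y-\E Y)}\le e^{t^2L^2/2}$ (see \cite{BGL}). Therefore
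\[
\E_{m-1}\,e^{t(Y_m-Y_{m-1})}\le e^{Ct^2\eps_m^2|f|^2}.
\]
Since $b<1$, we have $\sum_{m>l}\eps_m^2\le C\eps_l^2$, and successive conditioning gives \eqref{expmom} for finite $m$. In particular the martingale $(Y_m)$ is bounded in every $L^r(\mu_0)$, so it converges. The case $m=\infty$ follows from Fatou's lemma.
\end{proof}

The value of $S_lq$ is only a parameter in \eqref{expmom}, and the bound is uniform in it. We may therefore let $f$ depend on $S_lq$ and on $p$.

Define $V=\lim_lV_{\infty,l}$, and $(F,w)=\lim_l(F_{\infty,l},w)$ for $w$ in any of the spaces $E_n$. For finite $N$ we have $V_N=V_{N,l}$ and $F_N=F_{N,l}$ as soon as $2^l\ge N$. Thus, for $2\le N\le\infty$, Lemma \ref{subg} and Jensen's inequality give
\begin{equation}\label{dens}
1\le\E_l\,e^{t(V_N-V_{N,l})}\le e^{Ct^2\eps_l^2},\qquad t\in\R .
\end{equation}
For $2^l\le N/2$, the variables $V_{N,l}$ and $(F_{N,l},w)$, $w\in E_l$, do not depend on $N$. Lemma \ref{subg} then shows that $V_N\to V$ and $(F_N,w)\to(F,w)$ in every $L^r(\mu_0)$. By \eqref{sup} and \eqref{dens} with $l=0$, the densities $d\mu_N/d\mu_0$ and their inverses are bounded in every $L^r(\mu_0)$, uniformly in $N$, and they converge there as $N\to\infty$.

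Let $\E^N_l$ be the conditional expectation under $\mu_N$ given $S_lq$. With $J_l=e^{V_{N,l}-V_N}$, it is given by $\E_l^Ng=\E_l(J_lg)/\E_lJ_l$. The next estimate is the basis of both parts of the theorem.

\begin{proposition}\label{cov}
In the setting of Lemma \ref{subg},
\begin{equation}\label{cov1}
\E^N_l\big[(Y_m-Y_l)^2\big]\le C\eps_l^2|f|^2 .
\end{equation}
In particular, for every $n$ and every $w\in E_n$,
\begin{equation}\label{cov2}
\E^N_l\big[(F_N-F_{N,l},w)^2\big]\le C\eps_l^2|w|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dens} we have $\E_lJ_l\ge1$ and $\E_lJ_l^2\le C$. By \eqref{expmom} we have $\E_l[(Y_m-Y_l)^4]\le C\eps_l^4|f|^4$. The Cauchy-Schwarz inequality gives \eqref{cov1}. Taking $m=\infty$ and $f=-iz\Pi_Nw$ gives \eqref{cov2}.
\end{proof}

\subsection{Dissipation in the velocity variable}
For finite $N$, an integration by parts gives
\begin{equation}\label{diss}
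\ip{\cL_Ng,g}_{L^2(\rho_N)}=-\gamma\norm{\nabla_pg}^2_{L^2(\rho_N)},\qquad g\in\cC .
\end{equation}
By the convergences just proved, \eqref{diss} also holds for $N=\infty$.

If $N\le2^n$, the truncated equation splits into a finite-dimensional Langevin equation on $E_n\times E_n$ and independent linear oscillators. By Proposition \ref{app}, the semigroup $P^N_t$ then preserves $\cC_n$ and leaves $\rho_N$ invariant, and
\begin{equation}\label{energy}
2\gamma\int_0^\infty\norm{\nabla_pP_t^Ng}^2_{L^2(\rho_N)}\,dt\le\norm g^2_{L^2(\rho_N)},\qquad g\in\cC_n .
\end{equation}
It follows that $P^N_t$ is a strongly continuous contraction semigroup on $L^2(\rho_N)$ whose generator extends $(\cL_N,\cC)$.

\section{Proof of Theorem \ref{main}: the first part}\label{sec3}

For $l\ge1$, the \emph{frozen model} is the truncated equation with $N=2^l$ and $\Pi_N=S_l$. Its potential is $V_{\infty,l}$. We denote its Gibbs measure, its operator and its semigroup by $\bar\rho_l$, $\bar\cL_l$ and $\bar P^l_t$.

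Let $2^{l+1}\le N\le\infty$. On the variables $(S_lq,S_lp)$, the measure $\rho_N$ has a density proportional to $\E_lJ_l$ with respect to $\bar\rho_l$. Hence \eqref{dens} gives
\begin{equation}\label{equiv}
e^{-C\eps_l^2}\int g\,d\bar\rho_l\le\int g\,d\rho_N\le e^{C\eps_l^2}\int g\,d\bar\rho_l
\end{equation}
for every function $g\ge0$ of $(S_lq,S_lp)$.

The next proposition says that the solutions of the frozen Fokker-Planck equation nearly solve the true one.

\begin{proposition}\label{freeze}
Let $l\ge1$, $2^{l+1}\le N\le\infty$ and $g\in\cC_l$. Put $g_t=\bar P^l_tg$ and $r_t=(\partial_t-\cL_N)g_t$. Then
\begin{equation}\label{rem}
\int_0^\infty\norm{r_t}^2_{L^2(\rho_N)}\,dt\le\frac{C\eps_l^2}{\gamma}\norm g^2_{L^2(\rho)} .
\end{equation}
\end{proposition}

\begin{proof}
The function $g_t$ belongs to $\cC_l$ and solves $\partial_tg_t=\bar\cL_lg_t$. Its gradient $\nabla_pg_t$ takes values in $E_l$. For $w\in E_l$ we have $(\nabla V_{\infty,l},w)=(F_{N,l},w)$. The two operators differ only in the force, so
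\[
r_t=(\bar\cL_l-\cL_N)g_t=(F_N-F_{N,l},\nabla_pg_t).
\]
The vector $\nabla_pg_t$ depends only on $(S_lq,S_lp)$. We may thus fix $S_lq$ and $p$ and apply \eqref{cov2} with $w=\nabla_pg_t$. Integrating in the remaining variables and using \eqref{equiv}, we obtain
\[
\norm{r_t}^2_{L^2(\rho_N)}\le C\eps_l^2\norm{\nabla_pg_t}^2_{L^2(\rho_N)}\le C\eps_l^2\norm{\nabla_pg_t}^2_{L^2(\bar\rho_l)} .
\]
By \eqref{energy} for the frozen model, the time integral of the right side is at most $C\gamma^{-1}\eps_l^2\norm g^2_{L^2(\bar\rho_l)}$. Another use of \eqref{equiv}, with $N=\infty$, gives \eqref{rem}.
\end{proof}

We deduce Theorem \ref{main}(i) in two steps.

\medskip
\noindent\emph{Step I. Generation.} The operator $(\cL,\cC)$ is densely defined, and it is dissipative by \eqref{diss}. By the Lumer-Phillips theorem, its closure generates a contraction semigroup if $(1-\cL)\cC$ is dense in $L^2(\rho)$. Let $g\in\cC$, take $l$ so large that $g\in\cC_l$, and use Proposition \ref{freeze} with $N=\infty$. For $T>0$ the function $\varphi=\int_0^Te^{-t}g_t\,dt$ belongs to $\cC_l$. Since $\cL g_t=\partial_tg_t-r_t$, an integration by parts in $t$ gives
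\[
(1-\cL)\varphi=g-e^{-T}g_T+\int_0^Te^{-t}r_t\,dt .
\]
Therefore
\[
\norm{(1-\cL)\varphi-g}_{L^2(\rho)}\le e^{-T}\sup|g|+C\gamma^{-1/2}\eps_l\norm g_{L^2(\rho)} .
\]
The right side tends to $0$ as $T$ and $l$ tend to infinity. So the closure of $(1-\cL)\cC$ contains $\cC$, and the semigroup $P_t$ exists.

\medskip
\noindent\emph{Step II. Rate of convergence.} Let $l$, $N$ and $g$ be as in Proposition \ref{freeze}. The map $\tau\mapsto g_\tau$ is of class $C^1$ in $L^2(\rho_N)$, with values in $\cC$. Hence $\frac d{d\tau}P^N_{t-\tau}g_\tau=P^N_{t-\tau}r_\tau$. We integrate over $[0,t]$ and use \eqref{rem} together with the contraction property. This gives
\begin{equation}\label{duh}
\norm{P^N_tg-\bar P^l_tg}_{L^2(\rho_N)}\le C\eps_l\sqrt{t/\gamma}\,\norm g_{L^2(\rho)},\qquad 2^{l+1}\le N\le\infty .
\end{equation}
Now let $4\le N<\infty$ and choose $l$ with $N/4<2^l\le N/2$, so that $\eps_l\le CN^{b-1}$. The density $d\rho/d\rho_N$ is bounded in $L^2(\rho_N)$ uniformly in $N$. Thus
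\[
\norm{P^N_tg-P_tg}_{L^1(\rho)}\le C\norm{P^N_tg-\bar P^l_tg}_{L^2(\rho_N)}+\norm{P_tg-\bar P^l_tg}_{L^2(\rho)} .
\]
Applying \eqref{duh} to both terms proves \eqref{rate}. \qed

\section{Proof of Theorem \ref{main}: the second part}\label{sec4}

We first prove \eqref{gap} for finite $N$, with constants independent of $N$. Fix $n$ with $2^n\ge N$. Until the last step, all functions live on $E_n$ or on $E_n\times E_n$. The marginal of $\mu_N$ on $E_n$ is proportional to $e^{-U}dq$, where
\[
U(q)=\tfrac12(q,Aq)+V_N(q).
\]
We write $\norm\cdot$ and $\ip{\cdot,\cdot}$ for the norm and the inner product of $L^2(\rho_N)$. Vectors are measured with $|\cdot|$ and matrices with the Hilbert-Schmidt norm. We also set $E_{-1}=\{0\}$ and $\E^N_{-1}g=\mu_N(g)$.

\begin{lemma}\label{poin}
For $-1\le l\le n$ and $g\in C_b^\infty(E_n)$,
\[
\norm{g-\E^N_lg}^2\le C4^{-l}\norm{\nabla g}^2 .
\]
\end{lemma}

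\begin{proof}
Let $0\le l\le n$. The marginal of $\mu_N$ on $E_l$ has a density proportional to
\[
\exp\big(-\tfrac12(q,Aq)-V_{N,l}(q)\big)\,\E_lJ_l,
\]
and $1\le\E_lJ_l\le C$ by \eqref{dens}. Consider the conditional law of the component of $q$ in $E_l\ominus E_{l-1}$, given its component in $E_{l-1}$. We claim that it satisfies a Poincar\'e inequality with constant $C4^{-l}$.

We use two standard facts \cite{BGL}. A measure $e^{-\Phi}$ with $\nabla^2\Phi\ge m>0$ has Poincar\'e constant at most $1/m$. Adding a bounded function $\Psi$ to $\Phi$ multiplies this constant by at most $e^{\sup\Psi-\inf\Psi}$. On $E_l\ominus E_{l-1}$ we have $A\ge4^{l-1}$. By \eqref{sup}, both $|V_{N,l}|$ and the operator norm of $\nabla^2V_{N,l}$ are at most $C2^{bl}$. So there is $l_0$, depending only on $M$, $\beta$ and $z$, such that the Hessian of $\frac12(q,Aq)+V_{N,l}$ on this subspace is at least $4^{l-1}/2$ for $l\ge l_0$. For $l<l_0$ we treat $V_{N,l}$ as a bounded perturbation. The claim follows in both cases.

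Put $\sigma_l=\norm{g-\E^N_lg}^2$. By orthogonality and the claim,
\begin{equation}\label{rec}
\sigma_{l-1}=\sigma_l+\norm{\E^N_lg-\E^N_{l-1}g}^2\le\sigma_l+C4^{-l}\norm{\nabla\E^N_lg}^2 .
\end{equation}
For $w\in E_l$, differentiation under the integral gives
\[
\partial_w\E^N_lg=\E^N_l\partial_wg-\E^N_l\big[(g-\E^N_lg)\,(F_N-F_{N,l},w)\big].
\]
Here we could subtract $(F_{N,l},w)$ because it depends only on $S_lq$. By \eqref{cov2} and the Cauchy-Schwarz inequality, $\norm{\nabla\E^N_lg}^2\le2\norm{\nabla g}^2+C\sigma_l$. Inserting this into \eqref{rec} yields
\[
\sigma_{l-1}\le(1+C4^{-l})\sigma_l+C4^{-l}\norm{\nabla g}^2 .
\]
Since $\sigma_n=0$ and $\prod_{l\ge0}(1+C4^{-l})<\infty$, the lemma follows by iteration.
\end{proof}

The Hessian of $V_N$ is not bounded uniformly in $N$. The next lemma shows that it is nevertheless of lower order in the sense of forms.

\begin{lemma}\label{hess}
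For every $\omega\in C_b^\infty(E_n;E_n)$,
\[
\Big|\int(\omega,\nabla^2V_N\,\omega)\,d\mu_N\Big|\le C\norm\omega\,\big(\norm{A^{1/2}\omega}+\norm{\nabla\omega}\big).
\]
\end{lemma}

\begin{proof}
Put $\eta=\Pi_N\omega$. For each $q$ this is a function on $M$, and
\[
(\omega,\nabla^2V_N\,\omega)=z\beta\re\int_M\Theta_{N,n}\,\eta^2\,dx .
\]
We write $\Theta_{N,n}=\Theta_{N,0}+\sum_{l=0}^{n-1}D_l$ with $D_l=\Theta_{N,l+1}-\Theta_{N,l}$. By \eqref{sup}, the term $\Theta_{N,0}$ contributes at most $C\norm\omega^2\le C\norm\omega\norm{A^{1/2}\omega}$. In the term $D_l$ we set $\eta_l=\E^N_l\eta$ and split
\[
\eta^2=(\eta-\eta_l)(\eta+\eta_l)+\eta_l^2 .
\]

Lemma \ref{poin}, applied to each coordinate of $\eta$, gives $\norm{\eta-\eta_l}\le C2^{-l}\norm{\nabla\omega}$. Since $|D_l|\le C2^{bl}$, the first part contributes at most
\[
C2^{bl}\norm{\eta-\eta_l}\,\norm{\eta+\eta_l}\le C\eps_l\norm{\nabla\omega}\,\norm\omega .
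\]

The function $\eta_l^2$ depends on $q$ only through $S_lq$. We apply \eqref{cov1} with $f=\eta_l^2$ and $m=l+1$, and then Ladyzhenskaya's inequality $\norm\phi_{L^4(M)}^2\le C|\phi|\,|A^{1/2}\phi|$. This gives
\[
\Big|\E^N_l\re\int_MD_l\,\eta_l^2\,dx\Big|\le C\eps_l\norm{\eta_l}^2_{L^4(M)}\le C\eps_l|\eta_l|\,|A^{1/2}\eta_l| .
\]
After integration in $\mu_N$ and Jensen's inequality, the second part contributes at most $C\eps_l\norm\omega\norm{A^{1/2}\omega}$. Since $\sum_l\eps_l<\infty$, the proof is complete.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $\nabla^*\omega=-\operatorname{div}\omega+(\nabla U,\omega)$ be the adjoint of the gradient in $L^2(\mu_N)$, and let $\Lambda=\nabla^*\nabla$. This operator is essentially self-adjoint on $C_0^\infty(E_n)$ (see \cite{BGL}). By Lemma \ref{poin} with $l=-1$, it is invertible on the functions of mean zero.

\medskip
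\noindent\emph{Step I. Second derivatives.} There is $K\ge2$, depending only on $M$, $\beta$ and $z$, such that
\begin{equation}\label{ell}
\norm{\nabla\psi}+\sqrt2\,\norm{\nabla^2\psi}\le K\norm{\Lambda\psi}
\end{equation}
for all $\psi$ in the domain of $\Lambda$. It is enough to take $\psi\in C_0^\infty(E_n)$. Lemma \ref{poin} gives
\[
\norm{\nabla\psi}^2=\ip{\Lambda\psi,\psi-\mu_N(\psi)}\le C\norm{\Lambda\psi}\norm{\nabla\psi},
\]
which bounds the first term. For the second, Bochner's identity and Lemma \ref{hess} with $\omega=\nabla\psi$ give
\[
\norm{\Lambda\psi}^2=\norm{\nabla^2\psi}^2+\norm{A^{1/2}\nabla\psi}^2+\int(\nabla\psi,\nabla^2V_N\nabla\psi)\,d\mu_N
\ge\tfrac12\norm{\nabla^2\psi}^2-C\norm{\nabla\psi}^2 .
\]

\medskip
\noindent\emph{Step II. The multiplier.} Let $\pi$ denote the average in $p$. For $g$ of mean zero, put
\[
g^\circ=\pi g,\qquad g^\perp=g-g^\circ,\qquad j=\pi(pg),\qquad \psi=\Lambda^{-1}g^\circ,\qquad Rg=(p,\nabla\psi).
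\]
Bessel's inequality gives $\norm j\le\norm{g^\perp}$. By \eqref{ell}, the operator $R$ is bounded, and
\begin{equation}\label{Rbound}
|\ip{g,Rg}|=|\ip{j,\nabla\psi}|\le K\norm{g^\perp}\norm{g^\circ}\le\tfrac K2\norm g^2 .
\end{equation}
We claim that every $g\in\cC_n$ of mean zero satisfies
\begin{equation}\label{comm}
\ip{\cL_Ng,Rg}+\ip{g,R\cL_Ng}\ge\tfrac12\norm{g^\circ}^2-\big(1+\tfrac12K^2(1+\gamma)^2\big)\norm{g^\perp}^2 .
\end{equation}

The formal adjoint of $\cL_N$ is $\cL_N^*=-(p,\nabla_q)+(\nabla U,\nabla_p)+\gamma(\Delta_p-(p,\nabla_p))$. For $\psi\in C_0^\infty(E_n)$ we compute
\[
\cL_N^*(p,\nabla\psi)=\Lambda\psi-\Sigma-\gamma(p,\nabla\psi),\qquad \Sigma=(p,\nabla^2\psi\,p)-\Delta\psi .
\]
Here $\pi\Sigma=0$ and $\norm\Sigma=\sqrt2\norm{\nabla^2\psi}$. We pair this identity with $g$. By \eqref{ell} the resulting equality extends to the domain of $\Lambda$, and in particular to $\psi=\Lambda^{-1}g^\circ$. Thus
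\[
\ip{\cL_Ng,Rg}=\norm{g^\circ}^2-\ip{g^\perp,\Sigma}-\gamma\ip{j,\nabla\psi}\ge\norm{g^\circ}^2-K(1+\gamma)\norm{g^\circ}\norm{g^\perp}.
\]
Next, Gaussian integration by parts gives $j=\pi\nabla_pg$, and hence $\pi\cL_Ng=-\nabla^*j$. The function $\theta=\Lambda^{-1}\nabla^*j$ satisfies $\norm{\nabla\theta}^2=\ip{j,\nabla\theta}$, so that $\norm{\nabla\theta}\le\norm j$. Therefore
\[
\ip{g,R\cL_Ng}=-\ip{j,\nabla\theta}\ge-\norm{g^\perp}^2 .
\]
Adding the two bounds and using Young's inequality proves \eqref{comm}.

\medskip
\noindent\emph{Step III. Decay for finite $N$.} Let $g\in\cC_n$ have mean zero, and put
\[
g_t=P^N_tg,\qquad \delta=\frac{\gamma}{K^2(1+\gamma)^2},\qquad \mathcal H(t)=\norm{g_t}^2-\delta\ip{g_t,Rg_t}.
\]
By \eqref{Rbound} we have $\frac12\norm{g_t}^2\le\mathcal H(t)\le\frac32\norm{g_t}^2$. By \eqref{diss} and the Gaussian Poincar\'e inequality, $\frac d{dt}\norm{g_t}^2\le-2\gamma\norm{g_t^\perp}^2$. Since $K\ge2$, we also have $\delta(1+\frac12K^2(1+\gamma)^2)\le\gamma$. So \eqref{comm} gives
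\[
\mathcal H'(t)\le-\gamma\norm{g_t^\perp}^2-\frac\delta2\norm{g_t^\circ}^2\le-\frac\delta2\norm{g_t}^2\le-\frac\delta3\mathcal H(t).
\]
Hence $\norm{g_t}\le2e^{-\nu t}\norm g$ with $\nu=\delta/6$. The constants do not depend on $n$, so by density this is \eqref{gap} for $P^N_t$.

\medskip
\noindent\emph{Step IV. Removal of the cutoff.} Let $g\in\cC$, and take $l$ so large that $g\in\cC_l$. We combine \eqref{duh} for $N=\infty$, the comparison \eqref{equiv}, and Step III for the frozen model. This gives
\[
\norm{P_tg-\bar\rho_l(g)}_{L^2(\rho)}\le C\eps_l\sqrt{t/\gamma}\,\norm g_{L^2(\rho)}+2e^{C\eps_l^2}e^{-\nu t}\norm{g-\bar\rho_l(g)}_{L^2(\rho)} .
\]
As $l\to\infty$ we have $\eps_l\to0$ and $\bar\rho_l(g)\to\rho(g)$. This proves \eqref{gap} on $\cC$, and then on $L^2(\rho)$ by density. \qed

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{sec5}

In this section $\mathbf E$ denotes the expectation with respect to a process.

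\begin{proof}[Proof of Corollary \ref{cor1}]
\emph{Step I. Uniqueness.} Let $X$ be an admissible solution, let $0\le t_0<t$, and let $\Phi$ be bounded and $\mathcal G_{t_0}$-measurable. For $g\in\cC$ and large $l$, take $g_\tau$ and $r_\tau$ as in Proposition \ref{freeze} with $N=\infty$. The process $g_{t-\tau}(X_\tau)$ involves finitely many modes, so It\^o's formula and \eqref{modes} give
\[
\mathbf E\big[\Phi\,g(X_t)\big]-\mathbf E\big[\Phi\,g_{t-t_0}(X_{t_0})\big]=-\int_{t_0}^t\mathbf E\big[\Phi\,r_{t-\tau}(X_\tau)\big]\,d\tau .
\]
By \eqref{rem}, the right side is bounded in absolute value by
\[
C\eps_l\sqrt{t/\gamma}\;\sup|\Phi|\;\norm g_{L^2(\rho)}\sup_{\tau\le t}\norm{h_\tau}_{L^2(\rho)} .
\]
By \eqref{duh}, $g_{t-t_0}\to P_{t-t_0}g$ in $L^2(\rho)$ as $l\to\infty$. We conclude that
\begin{equation}\label{markov}
\mathbf E\big[g(X_t)\,\big|\,\mathcal G_{t_0}\big]=P_{t-t_0}g(X_{t_0}).
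\end{equation}
By density and admissibility, \eqref{markov} holds for all $g\in L^2(\rho)$. So $X$ is a Markov process, and its finite-dimensional distributions are determined by its initial law.

\medskip
\noindent\emph{Step II. Tightness.} Let $X^N=(u,v)$ solve the truncated equation with initial law $\rho_N$, and let $\mathbf P^N$ be its law. This process is stationary. By \eqref{sup} and \eqref{cov2} with $l=0$, we have $\mathbf E(F_N(u),e_k)^2\le C$, uniformly in $N$ and $k$. The energy $H_k=(1+\lambda_k^2)u_k^2+v_k^2$ satisfies $\mathbf EH_k\le C$ and
\[
dH_k=\big(2\gamma-2\gamma v_k^2-2v_k(F_N(u),e_k)\big)dt+2\sqrt{2\gamma}\,v_k\,dW_k .
\]
Doob's inequality gives $\mathbf E\sup_{t\le T}H_k\le C_{T,\gamma}$, uniformly in $N$ and $k$. Consequently
\[
\mathbf E\sup_{t\le T}\norm{(I-S_l)X^N_t}^2_{\cX}\le C_{T,\gamma}\sum_{\lambda_k>2^l}(1+\lambda_k^2)^{-1-s},
\]
which tends to $0$ as $l\to\infty$ by Weyl's law. Each single mode is tight in $C([0,T];\R^2)$. Indeed, it is the sum of a tight initial value, a Brownian term, and the time integral of a process that is bounded in $L^2$. Hence the family $(\mathbf P^N)$ is tight in $C(\R_+;\cX)$.

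\medskip
\noindent\emph{Step III. Identification of the limit.} Let $(X,W)$ be a limit in law of $(X^N,W)$ along a subsequence. Each $X_t$ has law $\rho$. The increments of $W$ are independent of the past of $(X,W)$, since this property passes to weak limits. So the $W_k$ are independent Brownian motions for the joint filtration. The first equation in \eqref{modes} also passes to the limit.

For the second equation, fix $k$ and $t$, take $l$ with $\lambda_k\le2^l$, and consider
\[
\Gamma_l=v_k(t)-v_k(0)+\int_0^t\big((1+\lambda_k^2)u_k+\gamma v_k+(F_{\infty,l}(u),e_k)\big)d\tau-\sqrt{2\gamma}\,W_k(t).
\]
This is a continuous function of the path. For the truncated process with $N\ge2^{l+1}$ it equals $\int_0^t(F_{N,l}(u)-F_N(u),e_k)\,d\tau$. So \eqref{cov2} and stationarity give $\mathbf E|\Gamma_l|\le Ct\eps_l$. By lower semicontinuity the same bound holds for the limit. We now let $l\to\infty$ and use \eqref{cov2} with $N=\infty$. This proves \eqref{modes}.

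Thus $X$ is an admissible solution with initial law $\rho$. By Step I its law $\mathbf P$ is unique. Hence $\mathbf P^N\to\mathbf P$ as $N\to\infty$, for any choice of cutoffs.

\medskip
\noindent\emph{Step IV. General initial laws.} The measure $h(X_0)\mathbf P$ is the law of a solution with initial law $h\rho$. If $h\in L^2(\rho)$, then \eqref{markov} and the invariance of $\rho$ give, for bounded $g$,
\[
\int(h_t-1)\,g\,d\rho=\int(h-1)\big(P_tg-\rho(g)\big)\,d\rho .
\]
By \eqref{gap}, this solution is admissible and satisfies the estimate in (a).

To prove (b), let $\eta>0$ and choose a bounded continuous $\tilde h$ with $\norm{h-\tilde h}_{L^1(\rho)}\le\eta$. Since $\rho_N\to\rho$ in total variation, the law of the truncated solution started from $h\rho$ is within $\eta+o(1)$ of $\tilde h(X_0)\mathbf P^N$ in that norm. The latter measure converges weakly to $\tilde h(X_0)\mathbf P$, which is within $\eta$ of $h(X_0)\mathbf P$. Letting $\eta\to0$ proves (b).
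\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
As in \eqref{diss}, we have $\ip{\mathcal Kg,\tilde g}_{L^2(\mu)}=-\int(\nabla g,\nabla\tilde g)\,d\mu$. So $\mathcal K$ is symmetric and nonpositive. Let $\bar Q^l_t$ be the overdamped semigroup of the frozen potential, let $g\in\cC_l$ be independent of $p$, and put $g_t=\bar Q^l_tg$. Then
\[
(\partial_t-\mathcal K)g_t=(F-F_{\infty,l},\nabla g_t),\qquad
2\int_0^\infty\norm{\nabla g_t}^2_{L^2(\bar\rho_l)}\,dt\le\norm g^2_{L^2(\bar\rho_l)} .
\]
These are the only facts about the frozen dynamics that were used in Section \ref{sec3}, with $\nabla$ in place of $\nabla_p$ and $\gamma=1$. The same argument therefore shows that $1-\mathcal K$ has dense range, so that $\mathcal K$ is essentially self-adjoint, and that
\[
\norm{Q_tg-\bar Q^l_tg}_{L^2(\mu)}\le C\eps_l\sqrt t\,\norm g_{L^2(\mu)} .
\]
Together with \eqref{duh} at time $\gamma t$ and \eqref{equiv}, this gives
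\[
\norm{P_{\gamma t}g-Q_tg}_{L^2(\rho)}\le C\eps_l\sqrt t\,\norm g_{L^2(\mu)}+C\norm{\bar P^l_{\gamma t}g-\bar Q^l_tg}_{L^2(\bar\rho_l)} .
\]
For fixed $l$, the last term tends to $0$ as $\gamma\to\infty$, by Proposition \ref{app}. Letting $l\to\infty$ proves the convergence for $g\in\cC$. Both semigroups are contractions, so the convergence extends to all $g\in L^2(\mu)$.
\end{proof}

\section{Appendix}

We include a short proof of the classical facts used above.

\begin{proposition}\label{app}
Let $U$ be the sum of a positive definite quadratic form on $\R^d$ and a function in $C_b^\infty(\R^d)$. Let $m$ be the probability measure proportional to $e^{-U(q)-|p|^2/2}dq\,dp$. Let $\mathsf P_t$ and $\mathsf Q_t$ be the semigroups of the equations
\[
dq=p\,dt,\quad dp=-(\nabla U(q)+\gamma p)\,dt+\sqrt{2\gamma}\,dW,
\qquad\text{and}\qquad
d\bar q=-\nabla U(\bar q)\,dt+\sqrt2\,dB .
\]
Both semigroups preserve $C_b^\infty$, with bounds that are locally uniform in $t$, and they solve the corresponding backward equations. They leave invariant $m$ and its $q$-marginal, respectively. For $g\in C_b^\infty$, taken independent of $p$ whenever $\mathsf Q_t$ is involved,
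\[
2\gamma\int_0^\infty\norm{\nabla_p\mathsf P_tg}^2_{L^2(m)}dt\le\norm g^2_{L^2(m)},\qquad
2\int_0^\infty\norm{\nabla\mathsf Q_tg}^2_{L^2(m)}dt\le\norm g^2_{L^2(m)},
\]
and $\norm{\mathsf P_{\gamma t}g-\mathsf Q_tg}_{L^2(m)}\to0$ as $\gamma\to\infty$.
\end{proposition}

\begin{proof}
The noises are additive, and all derivatives of positive order of the drifts are bounded. By Gronwall's lemma, the derivatives of the flows with respect to the initial data have deterministic bounds. Hence $C_b^\infty$ is preserved, and It\^o's formula gives the backward equations. Integrating these equations against $m$ gives the invariance. Multiplying them by the solution before integrating gives the two inequalities.

For the last assertion, start the first equation from $m$. Put $B_t=\gamma^{-1/2}W_{\gamma t}$ and $\bar q(0)=q(0)$. The process $\tilde q(t)=q(\gamma t)$ satisfies
\[
\tilde q(t)=q(0)+\frac{p(0)-p(\gamma t)}{\gamma}-\int_0^t\nabla U(\tilde q(\tau))\,d\tau+\sqrt2\,B_t .
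\]
By stationarity, $\mathbf E|p(\gamma t)|^2=d$. If $L$ is the Lipschitz constant of $\nabla U$, Gronwall's lemma gives
\[
\big(\mathbf E|\tilde q(t)-\bar q(t)|^2\big)^{1/2}\le2\sqrt d\,e^{Lt}\gamma^{-1}.
\]
Since $g$ is Lipschitz, the conclusion follows by conditioning on the initial data.
\end{proof}

\end{document}
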